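\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf\boldmath Transformations of the $A_5$ elliptic integral\\
with a third exterior power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transformation formula is proved for the elliptic hypergeometric integral of type $A_5$
that contains the twenty weights of $\wedge^3\C^6$. It is the identity of superconformal
indices predicted by the $SU(6)$ self-duality of Cs\'aki, Schmaltz, Skiba and Terning, which
has six flavors. For any number $F\ge 6$ of flavors we give a dual integral of type
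$A_{2F-7}$. Both formulas come from an integral representation of the product of the twenty
elliptic gamma functions, which we establish by means of a $q$-difference equation.
\end{abstract}

\section{Introduction}

Spiridonov's elliptic beta integral \cite{S} is the identity
\begin{equation}\label{eq:beta}
\frac{(p;p)_\infty(q;q)_\infty}{2}\int_{|y|=1}
\frac{\prod_{j=1}^6\Gamma(e_jy^{\pm1})}{\Gamma(y^{\pm2})}\frac{dy}{2\pi\sqrt{-1}\,y}
=\prod_{1\le j<k\le 6}\Gamma(e_je_k),
\end{equation}
valid for $|e_j|<1$ and $e_1\cdots e_6=pq$. The bases satisfy $|p|,|q|<1$, and
\[
(u;q)_\infty=\prod_{j\ge0}(1-q^ju),\qquad
\theta(u;p)=(u;p)_\infty(p/u;p)_\infty,\qquad
\Gamma(u)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju}.
\]
We put $\theta(u)=\theta(u;p)$. Several arguments or double signs stand for products, as in
$\Gamma(u,vy^{\pm1})=\Gamma(u)\Gamma(vy)\Gamma(v/y)$. We shall use the relations
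\begin{equation}\label{eq:gamma}
\Gamma(qu)=\theta(u)\Gamma(u),\qquad \Gamma(u,pq/u)=1,\qquad
\frac1{\Gamma(u^{\pm1})}=-u^{-1}\theta(u;p)\theta(u;q),
\end{equation}
and the limit $(1-u)\Gamma(u)\to1/\big((p;p)_\infty(q;q)_\infty\big)$ as $u\to1$.

The multiple integrals of type $A_{n-1}$ are taken over the torus
\[
\T_n=\{z\in\C^n\mid |z_1|=\dots=|z_n|=1,\ z_1\cdots z_n=1\}
\]
against the measure
\[
d\mu_n(z)=\frac{(p;p)_\infty^{n-1}(q;q)_\infty^{n-1}}{n!}\,\Delta(z)\,dz,\qquad
\Delta(z)=\prod_{i\ne j}\frac1{\Gamma(z_i/z_j)},
\]
where $dz$ is the Haar probability measure. We identify $y$ with $(y,y^{-1})$, so that $d\mu_2(y)$
is the measure in \eqref{eq:beta}. For two sequences $\alpha,\beta$ of equal length we write
\[
\Phi(\alpha,\beta;z)=\prod_i\prod_j\Gamma(\alpha_jz_i,\beta_j/z_i),
\]
and $\rho/\alpha$ denotes the sequence with entries $\rho/\alpha_j$. The basic transformation of
type $A$ is due to Rains \cite[Theorem 4.1]{Ra}.

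\begin{prop}[Rains]\label{prop:Rains}
Let $N,N'\ge1$ and $\alpha,\beta\in(\C^*)^{N+N'}$. Suppose that $\rho^{N'}=\prod_j\alpha_j$,
$\sigma^{N'}=\prod_j\beta_j$, $\rho\sigma=pq$, and that $|\rho|<|\alpha_j|<1$,
$|\sigma|<|\beta_j|<1$ for all $j$. Then
\begin{equation}\label{eq:Rains}
\int_{\T_N}\Phi(\alpha,\beta;z)\,d\mu_N(z)
=\prod_{j,k=1}^{N+N'}\Gamma(\alpha_j\beta_k)
\int_{\T_{N'}}\Phi(\rho/\alpha,\sigma/\beta;w)\,d\mu_{N'}(w).
\end{equation}
\end{prop}

Dolan and Osborn \cite{DO} recognized \eqref{eq:Rains} as the equality of superconformal indices
in Seiberg duality. In the same way other dualities of four-dimensional $\mathcal N=1$ gauge
theories predict identities of elliptic integrals, and Spiridonov and Vartanov \cite{SV}
collected many of them as conjectures. For tensors with two indices such identities can often
be derived, because the factors $\prod_{i<j}\Gamma(tz_iz_j)$ and $\prod_{i,j}\Gamma(tz_i/z_j)$
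occur as prefactors in Rains's transformations. This paper treats the tensor with three indices,
\[
\Lambda(z)=\prod_{1\le i<j<k\le6}\Gamma(tz_iz_jz_k)\qquad(z\in\T_6,\ 0<|t|<1).
\]
For $a,b\in(\C^*)^F$ with $|a_j|,|b_j|<1$ we set
\[
I_F(a,b)=\int_{\T_6}\Lambda(z)\,\Phi(a,b;z)\,d\mu_6(z),\qquad
M(a,b)=\prod_{j,k=1}^F\Gamma(a_jb_k,t^2a_jb_k).
\]
The integral $I_F$ is the index of the $SU(6)$ theory with a three-index antisymmetric tensor,
$F$ flavors and no superpotential. The first theorem concerns $F=6$.

\begin{thm}\label{thm:self}
Let $0<|p|,|q|,|t|<1$. Suppose that
\[
c^3=a_1\cdots a_6,\qquad d^3=b_1\cdots b_6,\qquad t^2cd=pq,
\]
and that $|c|<|a_j|<1$, $|d|<|b_j|<1$ for $1\le j\le 6$. Then
\begin{equation}\label{eq:self}
I_6(a,b)=M(a,b)\,I_6(c/a,d/b).
\end{equation}
\end{thm}

Formula \eqref{eq:self} is the index form of the self-duality proposed in 1997 by Cs\'aki,
Schmaltz, Skiba and Terning \cite[\S3.2]{CSST}, and $M(a,b)$ accounts for their two meson fields
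$M_0$ and $M_2$. The proposal rests on anomaly matching, a map of flat directions and flows to
other theories. It has a three-dimensional descendant \cite{Nii}, and the $SU(4)$ self-dualities
with two-index tensors from the same paper were derived from basic dualities in \cite{ABCD}.
We have found no proof of \eqref{eq:self} in the literature. Nor have we found a proposed dual for
more than six flavors; the duals in \cite{CSST} are for $F\le 6$.

To state a formula for larger $F$ we need two definitions. For $m\ge1$, $|pq|<|t|^2<1$ and
$z\in\T_{2m}$, let
\begin{equation}\label{eq:Z}
Z_m(y;z)=\int_{\T_m}W(x)\prod_{i=1}^m\prod_{r=1}^{2m}\Gamma\big(t(\eta x_iz_r)^{\pm1}\big)\,d\mu_m(x),
\qquad W(x)=\prod_{i,l=1}^m\frac1{\Gamma(t^2x_i/x_l)},
\end{equation}
where $\eta^m=y$. The integral does not depend on the choice of $\eta$, since $\T_m$ is stable
under multiplication by $m$th roots of unity. It is holomorphic for $|t|^m<|y|<|t|^{-m}$.
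Next, under the condition
\begin{equation}\label{eq:range}
\max(|p|,|q|)<|t|^2<1,
\end{equation}
we define a linear functional on functions $h$ holomorphic in $|t|^3<|y|<|t|^{-3}$ by
\begin{equation}\label{eq:L}
\cL[h]=\frac{\Gamma(t^4)}{\Gamma(t^{-2})}\int_{\T_2}\Gamma(y^{\pm1},t^{-2}y^{\pm1})\,h(y)\,d\mu_2(y)
+\frac{\Gamma(t^2)}{2}\big(h(t^2)+h(t^{-2})\big).
\end{equation}
The integrand is regular on the circle, because $\Gamma(y^{\pm1})/\Gamma(y^{\pm2})$ is holomorphic
on $\C^*$ by \eqref{eq:gamma}. We put
\[
E_m(z)=\cL\big[Z_m(\,\cdot\,;z)\big]\qquad(m\ge3,\ z\in\T_{2m}).
\]

\begin{thm}\label{thm:general}
Let $F=n+3$ with $n\ge3$, and assume \eqref{eq:range}. Suppose that $a,b\in(\C^*)^F$ and
$c,d\in\C^*$ satisfy
\[
c^n=t^{3-n}a_1\cdots a_F,\qquad d^n=t^{3-n}b_1\cdots b_F,\qquad t^2cd=pq,
\]
and that $|c|<|a_j|<1$, $|d|<|b_j|<1$ for all $j$. Then
\begin{equation}\label{eq:general}
I_F(a,b)=M(a,b)\int_{\T_{2n}}E_n(w)\,\Phi(c/a,d/b;w)\,d\mu_{2n}(w).
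\end{equation}
\end{thm}

Both theorems depend on the following representation of $\Lambda$.

\begin{thm}\label{thm:rep}
Under \eqref{eq:range}, we have $E_3(z)=\Lambda(z)$ for all $z\in\T_6$.
\end{thm}

\noindent
{\bf Remark 1.} The hypotheses of Theorem \ref{thm:general} can be met for every $F\ge6$. Take
$p,q,t$ positive with $pq$ sufficiently small, $c=d=\sqrt{pq}/t$, and all $a_j,b_j$ equal and
positive. The dual group is $SU(2F-6)$. For $F\ge7$ its weight $E_{F-3}$ is given by an integral,
and we do not claim a product formula for it.

\medskip\noindent
{\bf Remark 2.} Up to normalization, $Z_m$ is the index of $\mathcal N=2$ $SU(m)$ theory with $2m$
flavors. The functional $\cL$ is a special value of the inverse transform of Spiridonov and
Warnaar \cite{SW}, which Gadde, Rastelli, Razamat and Yan \cite{GRRY} applied to $Z_3$ to obtain
the index of the $E_6$ theory. From the rules for closing punctures \cite{GRR} one expects
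$E_m$ to be the index of the theory $R_{0,m}$ of \cite{CD} with its $SU(2)$ symmetry closed, and
in this sense Theorem \ref{thm:rep} is what those rules predict for $m=3$. None of this is used
below. Our assertions are identities of integrals, not equivalences of quantum field theories.

\medskip
The proof of Theorem \ref{thm:rep} has two parts. We split the six variables into two triples and
show that $\Lambda$ and $E_3$ solve the same $q$-difference equation. We then check that they have
the same integrals against a one-parameter family of test functions, which determines a solution.
Ito and Noumi \cite{IN} proved the elliptic beta integral of type $G_2$ by a scheme of this kind,
with a common system of $q$-difference equations followed by a comparison through
\eqref{eq:beta}. In our case the solutions form a space of infinite dimension, and we control it
with Macdonald polynomials at the lowest order in $p$. This expansion and the exchange of
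integrations in Section \ref{sec:Z} are adapted from the two proofs by Rains and Rosengren
\cite[\S4, \S5]{RR} that the $Q$-operators of the Ruijsenaars model commute. The results quoted
without proof are \eqref{eq:beta}, Proposition \ref{prop:Rains} and standard facts on Macdonald
polynomials.

Section \ref{sec:A2} fixes the notation for the difference operators of type $A_2$. In Section
\ref{sec:Z} we prove a transformation involving $Z_m$ and deduce Theorems \ref{thm:self} and
\ref{thm:general} from Theorem \ref{thm:rep}. The $q$-difference equation is derived in Section
\ref{sec:qDE}, and the uniqueness statement is proved in Section \ref{sec:unique}. Section
\ref{sec:L} gives an inversion formula for $\cL$. With it we compute the test integrals in Section
\ref{sec:proof} and finish the proof.

\section{\boldmath Root system $A_2$}\label{sec:A2}

In this section and in Sections \ref{sec:qDE} and \ref{sec:unique}, $q$ is real with $0<q<1$, and
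its fractional powers are positive. We work on the complex torus
$X=\{x\in(\C^*)^3\mid x_1x_2x_3=1\}$ and its compact subset
\[
\Omega=\{x\in X\mid q^{2/3}\le|x_j|\le q^{-2/3}\ (j=1,2,3)\}.
\]
For $i=1,2,3$, let $T_i$ be the substitution $x_j\mapsto q^{\delta_{ij}-1/3}x_j$ $(j=1,2,3)$.
With $\tau=t^2/q$ we define
\begin{align*}
D&=\sum_{i=1}^3\prod_{l\ne i}\frac{\theta(t^2x_i/x_l)}{\theta(x_i/x_l)}\,T_i, &
D^*&=\sum_{i=1}^3\prod_{l\ne i}\frac{\theta(\tau x_i/x_l)}{\theta(x_l/x_i)}\,T_i^{-1},\\
\overline D&=\sum_{i=1}^3\prod_{l\ne i}\frac{\theta(t^2x_l/x_i)}{\theta(x_l/x_i)}\,T_i^{-1}, &
\overline D{}^*&=\sum_{i=1}^3\prod_{l\ne i}\frac{\theta(\tau x_l/x_i)}{\theta(x_i/x_l)}\,T_i.
\end{align*}
Here $D$ is the operator of Ruijsenaars \cite{Ru1}, and the bar denotes conjugation by
$x\mapsto x^{-1}$. By \eqref{eq:gamma}, the product of $\Delta(x)$ with any coefficient of these
operators is holomorphic on $X$. The function $W$ is that of \eqref{eq:Z} with $m=3$.

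\begin{lem}\label{lem:adj}
If $f$ and $g$ are holomorphic near $\Omega$, then
\begin{equation}\label{eq:adj}
\int_{\T_3}f\,(Dg)\,d\mu_3=\int_{\T_3}(D^*f)\,g\,d\mu_3,\qquad
\int_{\T_3}f\,(\overline Dg)\,d\mu_3=\int_{\T_3}(\overline D{}^*f)\,g\,d\mu_3 .
\end{equation}
Moreover, $D(Wf)=W\,\overline D{}^*f$.
\end{lem}

\proof
Let $A_i$ be the coefficient of $T_i$ in $D$. The function $f\,A_i\Delta\,T_ig$ is holomorphic near
each of the tori
\[
|x_i|=q^{-2\nu/3},\qquad |x_l|=q^{\nu/3}\quad(l\ne i),\qquad 0\le\nu\le1.
\]
By Cauchy's theorem its integral over $\T_3$ equals that of $T_i^{-1}(fA_i\Delta)\,g$. From
\eqref{eq:gamma} we find
\[
\frac{T_i^{-1}\Delta}{\Delta}=\prod_{l\ne i}\frac{\theta(q^{-1}x_i/x_l)}{\theta(x_l/x_i)},\qquad
T_i^{-1}A_i=\prod_{l\ne i}\frac{\theta(\tau x_i/x_l)}{\theta(q^{-1}x_i/x_l)}.
\]
Their product is the coefficient of $T_i^{-1}$ in $D^*$. This gives the first formula in
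\eqref{eq:adj}, and the second follows by $x\mapsto x^{-1}$. The last assertion follows from
$T_iW/W=\prod_{l\ne i}\theta(\tau x_l/x_i)/\theta(t^2x_i/x_l)$. \qed

We recall what we need about the Macdonald polynomials $P_\kappa(x)=P_\kappa(x;q,t^2)$, where
$\kappa=(\kappa_1,\kappa_2,\kappa_3)$ is a partition and $0<t<1$ \cite[Chapter VI, \S4, \S6]{Mac}.
On $X$ we have $P_{\kappa+(1,1,1)}=P_\kappa$, and the $P_\kappa$ with $\kappa_3=0$ form a basis of
the symmetric Laurent polynomials. At $p=0$,
\begin{equation}\label{eq:eigen}
DP_\kappa=\varepsilon_\kappa P_\kappa,\qquad
\varepsilon_\kappa=q^{-|\kappa|/3}\big(q^{\kappa_1}t^4+q^{\kappa_2}t^2+q^{\kappa_3}\big).
\end{equation}
The Cauchy identity, with one set of variables equal to $(\gamma,\gamma t^2,\gamma t^4)$, gives
\begin{equation}\label{eq:Cauchy}
\prod_{i=1}^3\frac{(t^6\gamma x_i;q)_\infty}{(\gamma x_i;q)_\infty}
=\sum_\kappa C_\kappa\,\gamma^{|\kappa|}P_\kappa(x)\qquad(x\in\T_3,\ |\gamma|<1).
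\end{equation}
The constants $C_\kappa=b_\kappa P_\kappa(1,t^2,t^4)$ are positive, by the product formulas for the
Cauchy coefficient $b_\kappa$ and for the principal specialization.

\section{\boldmath The integrals $Z_m$ and their transformation}\label{sec:Z}

For $a,b\in(\C^*)^F$ with $|a_j|,|b_j|<1$, let
\[
J_m(y;a,b)=\int_{\T_{2m}}Z_m(y;z)\,\Phi(a,b;z)\,d\mu_{2m}(z).
\]
This function is holomorphic for $|t|^m<|y|<|t|^{-m}$.

\begin{prop}\label{prop:J}
Let $F=m+n$ with $m,n\ge1$, and let $0<|t|<1$. Suppose that
\[
c^n=t^{m-n}a_1\cdots a_F,\qquad d^n=t^{m-n}b_1\cdots b_F,\qquad t^2cd=pq,
\]
and that $|c|<|a_j|<1$, $|d|<|b_j|<1$ for all $j$. Then, on the common annulus of holomorphy,
\begin{equation}\label{eq:J}
J_m(y;a,b)=M(a,b)\,J_n(y^{-1};c/a,d/b).
\end{equation}
\end{prop}

\proof
It is enough to treat $|y|=1$. Choose $\eta,\eta'$ with $\eta^m=\eta'^{\,n}=y$. In what follows
$j$ runs from $1$ to $F$, $i$ from $1$ to $m$, and $k$ from $1$ to $n$. All integrands are
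continuous on compact tori, so the order of integration may be changed freely.

Insert \eqref{eq:Z} into $J_m$ and integrate over $z$ first. Proposition \ref{prop:Rains} applies
with $(N,N')=(2m,n)$ and
\[
\alpha=(a_j;\ t\eta x_i),\qquad\beta=\big(b_j;\ t/(\eta x_i)\big),\qquad
\rho=tc\eta',\qquad\sigma=td/\eta'.
\]
The factors $\Gamma(t^2x_i/x_l)$ in its prefactor cancel $W(x)$. Calling the new variable
$v\in\T_n$, we obtain
\begin{equation}\label{eq:middle}
J_m(y;a,b)=\prod_{j,j'}\Gamma(a_jb_{j'})\int_{\T_n}
\prod_{j,k}\Gamma\Big(\frac{tc\eta'v_k}{a_j},\frac{td}{\eta'b_jv_k}\Big)
\bigg(\int_{\T_m}\Phi(\widetilde\alpha,\widetilde\beta;x)\,d\mu_m(x)\bigg)d\mu_n(v),
\end{equation}
where
\[
\widetilde\alpha=\Big(t\eta b_j;\ \frac{d\eta}{\eta'v_k}\Big),\qquad
\widetilde\beta=\Big(\frac{ta_j}{\eta};\ \frac{c\eta'v_k}{\eta}\Big).
\]
The entries of $\widetilde\alpha$ have product $(td\eta)^{2n}$, and those of $\widetilde\beta$ have
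product $(tc/\eta)^{2n}$. So Proposition \ref{prop:Rains} applies to the inner integral with
$(N,N')=(m,2n)$, $\rho=td\eta$ and $\sigma=tc/\eta$. The new parameters are
\[
\rho/\widetilde\alpha=(d/b_j;\ t\eta'v_k),\qquad
\sigma/\widetilde\beta=\big(c/a_j;\ t/(\eta'v_k)\big),
\]
and the prefactor is
\[
\prod_{j,j'}\Gamma(t^2a_jb_{j'})\,
\prod_{j,k}\Gamma\Big(tc\eta'b_jv_k,\frac{td\,a_j}{\eta'v_k}\Big)\,
\prod_{k,k'}\Gamma(cd\,v_k/v_{k'}).
\]
Since $t^2cd=pq$, the middle product cancels the product over $j,k$ in \eqref{eq:middle}, and the
last product is $W(v)$. Therefore
\[
J_m(y;a,b)=M(a,b)\int_{\T_{2n}}Z_n(y;w)\,\Phi(d/b,c/a;w)\,d\mu_{2n}(w).
\]
Now replace $w$ by $w^{-1}$. The change $x\mapsto x^{-1}$ in \eqref{eq:Z} shows that
$Z_n(y;w^{-1})=Z_n(y^{-1};w)$, and \eqref{eq:J} follows. \qed

\medskip\noindent
{\bf Proof of Theorems \ref{thm:self} and \ref{thm:general}, assuming Theorem \ref{thm:rep}.}
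Take $m=3$ and $n\ge3$ in \eqref{eq:J}. Both sides are holomorphic for $|t|^3<|y|<|t|^{-3}$, so we
may apply $\cL$, which is invariant under $y\mapsto y^{-1}$. By Theorem \ref{thm:rep} the left side
becomes $I_F(a,b)$. The right side becomes that of \eqref{eq:general}. This proves Theorem
\ref{thm:general}.

For $n=3$, a second use of Theorem \ref{thm:rep} gives \eqref{eq:self} under the extra condition
\eqref{eq:range}. To remove it, regard $q,t,c,d,a_1,\dots,a_5,b_1,\dots,b_5$ as free variables,
which determine $a_6,b_6$ and $p$. The inequalities of Theorem \ref{thm:self} are linear in the
logarithms of their absolute values. Hence they define a connected open set, and both sides of
\eqref{eq:self} are holomorphic on it. The open subset given by \eqref{eq:range} is not empty: it
contains the points with $0<p=q<t^2$, $t>0$, $c=d=p/t$ and $a_j=b_j=(p/t)^{1/2}$. Thus
\eqref{eq:self} holds on the whole set. \qed

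\section{\boldmath The $q$-difference equation}\label{sec:qDE}

Every point of $\T_6$ has the form
\begin{equation}\label{eq:split}
z=(u\xi_1,u\xi_2,u\xi_3,\zeta_1/u,\zeta_2/u,\zeta_3/u),\qquad |u|=1,\quad\xi,\zeta\in\T_3.
\end{equation}
We fix $u$ and view functions of $z$ as functions of $(\xi,\zeta)$. Put
\[
K_\lambda(\xi,\zeta)=\prod_{i,j=1}^3\Gamma\big(t(\lambda\xi_i/\zeta_j)^{\pm1}\big).
\]
The twenty products $z_iz_jz_k$ are $u^{\pm3}$ and $(u^{-1}\xi_i/\zeta_j)^{\pm1}$. Replacing $x$ by
$x^{-1}$ in \eqref{eq:Z}, we therefore have
\begin{align}
\Lambda(z)&=\Gamma(tu^{\pm3})\,K_{1/u}(\xi,\zeta),\label{eq:LambdaK}\\
Z_3(y;z)&=\int_{\T_3}W(x)\,K_{u\eta}(\xi,x)\,K_{u/\eta}(x,\zeta)\,d\mu_3(x)\qquad(\eta^3=y).
\label{eq:ZK}
\end{align}
The equation will be used in a weak form, which involves only values on the torus. For a continuous
function $G$ on $\T_3\times\T_3$ we write
\[
B_G(f,g)=\int_{\T_3}\!\int_{\T_3}G(\xi,\zeta)f(\xi)g(\zeta)\,d\mu_3(\xi)\,d\mu_3(\zeta).
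\]

\begin{prop}\label{prop:qDE}
Assume \eqref{eq:range} and $0<q<1$. Then $G=\Lambda$ and $G=E_3$ satisfy
\begin{equation}\label{eq:weak}
B_G(Df,g)=B_G(f,\overline Dg)\qquad\text{for all Laurent polynomials $f,g$.}
\end{equation}
\end{prop}

The proof rests on the kernel identity of Ruijsenaars \cite{Ru2}, which we verify in our
normalization.

\begin{lem}\label{lem:kernel}
As meromorphic functions, $D^*_\xi K_\lambda(\xi,\zeta)=\overline D{}^*_\zeta K_\lambda(\xi,\zeta)$.
\end{lem}

\proof
Set $w_i=q^{-2/3}t\lambda\xi_i$. By \eqref{eq:gamma}, the two sides divided by
$K_{q^{1/3}\lambda}(\xi,\zeta)$ are
\[
S_1=\sum_{i}\prod_{l\ne i}\frac{\theta(\tau w_i/w_l)}{\theta(w_l/w_i)}
\prod_{j}\frac{\theta(\tau\zeta_j/w_i)}{\theta(w_i/\zeta_j)},\qquad
S_2=\sum_{j}\prod_{l\ne j}\frac{\theta(\tau\zeta_l/\zeta_j)}{\theta(\zeta_j/\zeta_l)}
\prod_{i}\frac{\theta(\tau\zeta_j/w_i)}{\theta(w_i/\zeta_j)}.
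\]
Since $\theta(pw)=-\theta(w)/w$, the function
\[
\psi(w)=\prod_{j=1}^3\frac{\theta(\tau\zeta_j/w)}{\theta(w/\zeta_j)}
\prod_{i=1}^3\frac{\theta(\tau w/w_i)}{\theta(w_i/w)}
\]
satisfies $\psi(pw)=\psi(w)$. For generic parameters its poles modulo $p^{\mathbb Z}$ are simple and
lie at the $w_i$ and the $\zeta_j$. The residues of $\psi(w)\,dw/w$ at these points add up to
$\theta(\tau)(S_1-S_2)/(p;p)_\infty^2$. This sum is zero, so $S_1=S_2$. \qed

\medskip\noindent
{\bf Proof of Proposition \ref{prop:qDE}.}
Suppose first that
\begin{equation}\label{eq:small}
|t|<q^2,\qquad |p|<q|t|^2,\qquad |y|=1 .
\end{equation}
Then $K_\lambda$ is holomorphic near $\Omega\times\Omega$ for $|\lambda|=1$. Also
$W(x)=\prod_{i,l}\Gamma(pqt^{-2}x_i/x_l)$ is holomorphic near $\Omega$. For $\xi,\zeta\in\T_3$ with
distinct entries, \eqref{eq:ZK} and Lemmas \ref{lem:kernel} and \ref{lem:adj} give
\begin{align*}
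D^*_\xi Z_3
&=\int_{\T_3}W(x)\,\big(\overline D{}^*_xK_{u\eta}(\xi,x)\big)\,K_{u/\eta}(x,\zeta)\,d\mu_3(x)\\
&=\int_{\T_3}D_x\big(W(x)K_{u\eta}(\xi,x)\big)\,K_{u/\eta}(x,\zeta)\,d\mu_3(x)\\
&=\int_{\T_3}W(x)K_{u\eta}(\xi,x)\,\big(D^*_xK_{u/\eta}(x,\zeta)\big)\,d\mu_3(x)
=\overline D{}^*_\zeta Z_3 .
\end{align*}
By \eqref{eq:LambdaK} the function $\Lambda$ satisfies the same equation. Applying \eqref{eq:adj}
in $\xi$ and in $\zeta$, we get \eqref{eq:weak} for $G=\Lambda$ and for $G=Z_3(y;\cdot)$ under
\eqref{eq:small}.

For these two choices of $G$, both sides of \eqref{eq:weak} are holomorphic in $(p,t,y)$ on the
connected domain
\[
|p|<1,\qquad |pq|<|t|^2<1,\qquad |t|^3<|y|<|t|^{-3}.
\]
Indeed, $G$ is evaluated only on the torus, and $\Delta$ cancels the denominators of $D$ and
$\overline D$. So \eqref{eq:weak} holds throughout this domain. Applying $\cL$ in the variable $y$
gives the assertion for $E_3$. \qed

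\section{Uniqueness of solutions}\label{sec:unique}

For $0<|\gamma|<1$ and a continuous function $G$ on $\T_3\times\T_3$, define
\begin{equation}\label{eq:ell}
(\ell_\gamma G)(\zeta)=\int_{\T_3}G(\xi,\zeta)
\prod_{i=1}^3\frac{\Gamma(\gamma\xi_i)}{\Gamma(t^6\gamma\xi_i)}\,d\mu_3(\xi).
\end{equation}
We use this only for $|pq|<|t^6\gamma|$, where the integrand is continuous.

\begin{lem}\label{lem:unique}
Let $q,t\in(0,1)$, with $t$ transcendental over $\mathbb Q(q)$. Let $G(\xi,\zeta;p)$ be continuous
for $\xi,\zeta\in\T_3$ and $p$ in a disc about $0$, holomorphic in $p$, and symmetric in $\xi$ and
in $\zeta$. Suppose that $G$ satisfies \eqref{eq:weak} for all $p$ in the disc. Suppose also that
for each $\gamma$ with $0<|\gamma|<1$ we have $\ell_\gamma G=0$ for all sufficiently small
$p\ne0$. Then $G=0$.
\end{lem}

\proof
If $G\ne0$, write $G=p^NG_0(\xi,\zeta)+O(p^{N+1})$ with $G_0$ continuous, symmetric in each triple
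and not identically zero. Let $B_0$ be the form $B_{G_0}$ taken with the measure $d\mu_3$ at $p=0$.
The density of that measure is a positive multiple of $\prod_{i<j}|(x_i/x_j;q)_\infty|^2$, so it is
positive almost everywhere.

Let $\kappa,\nu$ be partitions with $\kappa_3=\nu_3=0$, and put
$\overline P_\nu(\zeta)=P_\nu(\zeta^{-1})$. The coefficient of $p^N$ in \eqref{eq:weak}, together
with \eqref{eq:eigen}, gives
\[
(\varepsilon_\kappa-\varepsilon_\nu)\,B_0(P_\kappa,\overline P_\nu)=0.
\]
Since $t$ is transcendental over $\mathbb Q(q^{1/3})$, the number $\varepsilon_\kappa$ determines
$q^{-|\kappa|/3}$, $q^{\kappa_1}$ and $q^{\kappa_2}$. Hence
\begin{equation}\label{eq:offdiag}
B_0(P_\kappa,\overline P_\nu)=0\qquad(\kappa\ne\nu).
\end{equation}

At $p=0$ we have $\Gamma(u)=1/(u;q)_\infty$, so the product in \eqref{eq:ell} becomes the left side
of \eqref{eq:Cauchy}. Take the coefficient of $p^N$ in $\ell_\gamma G=0$, integrate against
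$\overline P_\nu$, and extract the coefficient of $\gamma^{|\nu|}$. The result is
\[
\sum_{|\omega|=|\nu|}C_\omega\,B_0(P_\omega,\overline P_\nu)=0,
\]
summed over partitions $\omega$ with at most three parts. On $X$ we have $P_\omega=P_\kappa$ with
$\kappa=\omega-(\omega_3,\omega_3,\omega_3)$. As $|\omega|=|\nu|$, this $\kappa$ equals $\nu$ only
for $\omega=\nu$. By \eqref{eq:offdiag} and $C_\nu>0$ we conclude that
$B_0(P_\nu,\overline P_\nu)=0$.

Thus $B_0(f,g)=0$ for all symmetric Laurent polynomials $f,g$. By the symmetry of $G_0$ the same is
true for all Laurent polynomials. Then $G_0=0$ by the Stone--Weierstrass theorem, a contradiction.
\qed

\section{\boldmath The functional $\cL$}\label{sec:L}

The next lemma is a version of the inversion theorem of \cite{SW} at a point off the unit circle.
We deduce it directly from \eqref{eq:beta}.

\begin{lem}\label{lem:inv}
Assume \eqref{eq:range} and $pq\ne0$. Let $g(w)=g(w^{-1})$ be holomorphic for
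$|t|^2<|w|<|t|^{-2}$, and set
\begin{equation}\label{eq:h}
h(y)=\frac1{\Gamma(t^2)}\int_{\T_2}\Gamma(ty^{\pm1}w^{\pm1})\,g(w)\,d\mu_2(w)
\qquad(|t|<|y|<|t|^{-1}).
\end{equation}
If $h$ extends holomorphically to $|t|^3<|y|<|t|^{-3}$, then $\cL[h]=\Gamma(t^4)\,g(t)$.
\end{lem}

\proof
Let $y$ cross the circle $|y|=|t|$ at a point other than $\pm t$. The poles $w=t/y$ and $w=y/t$ then
cross the unit circle and contribute equal amounts. The residue theorem gives
\[
h(y)=\frac1{\Gamma(t^2)}\int_{\T_2}\Gamma(ty^{\pm1}w^{\pm1})\,g(w)\,d\mu_2(w)
+\frac{\Gamma(y^2)}{\Gamma(y^2/t^2)}\,g(t/y).
\]
This remains valid for $|t|^3<|y|<|t|$, because by \eqref{eq:range} no other pole reaches the unit
circle. Put $y=t^2$ and use $h(y)=h(y^{-1})$. Substituting the result and \eqref{eq:h} into
\eqref{eq:L}, we obtain
\[
\cL[h]=\Gamma(t^4)\,g(t)+\frac1{\Gamma(t^2)}\int_{\T_2}R(w)\,g(w)\,d\mu_2(w),
\]
where
\[
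R(w)=\frac{\Gamma(t^4)}{\Gamma(t^{-2})}\int_{\T_2}
\Gamma(y^{\pm1},t^{-2}y^{\pm1},ty^{\pm1}w^{\pm1})\,d\mu_2(y)
+\Gamma(t^2,t^3w^{\pm1},t^{-1}w^{\pm1}).
\]
We show that $R(w)=0$ for $|w|=1$.

Moving $e_1$ across the unit circle in \eqref{eq:beta} gives
\begin{equation}\label{eq:beta2}
\int_{\T_2}\prod_{j=1}^6\Gamma(e_jy^{\pm1})\,d\mu_2(y)
+\frac{\prod_{j=2}^6\Gamma(e_je_1^{\pm1})}{\Gamma(e_1^{-2})}
=\prod_{j<k}\Gamma(e_je_k).
\end{equation}
This is an identity of meromorphic functions on the connected set where $e_1\cdots e_6=pq$,
$1<|e_1|<1/\max(|p|,|q|)$ and $|e_j|<1$ for $j\ge2$. Choose
\[
(e_1,\dots,e_6)=\big(t^{-2},\ r,\ tw,\ t/w,\ e,\ pq/(re)\big),
\]
with $e$ generic in $|pq|<|e|<1$ and $r<1$ real, and let $r\to1$. The right side of
\eqref{eq:beta2} tends to zero, since $\Gamma(e_5e_6)\to\Gamma(pq)=0$ while the other factors stay
finite. On the left side the factors containing $e_5$ and $e_6$ cancel in the limit. The integrand
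is uniformly bounded, because $|1-y|\le2|1-ry|$ on the circle and $1/\Gamma(y^{\pm2})$ has a double
zero at $y=1$. By dominated convergence,
\[
\int_{\T_2}\Gamma(y^{\pm1},t^{-2}y^{\pm1},ty^{\pm1}w^{\pm1})\,d\mu_2(y)
+\frac{\Gamma(t^2,t^{-2},t^3w^{\pm1},t^{-1}w^{\pm1})}{\Gamma(t^4)}=0.
\]
This is the equation $R(w)=0$. \qed

\section{Proof of Theorem \ref{thm:rep}}\label{sec:proof}

We keep the coordinates \eqref{eq:split}. It remains to compare the test integrals of $\Lambda$ and
$E_3$.

\begin{lem}\label{lem:test}
Assume \eqref{eq:range}, and let $0<|pq|<|t^6\gamma|$ and $|\gamma|<1$. Then
$\ell_\gamma E_3=\ell_\gamma\Lambda$.
\end{lem}

\proof
Put $\delta=pq/(t^6\gamma)$. Then $|\delta|<1$, and the product in \eqref{eq:ell} is
$\prod_i\Gamma(\gamma\xi_i,\delta/\xi_i)$. Let $|\lambda|=1$ and $x\in\T_3$. Proposition
\ref{prop:Rains} with $(N,N')=(3,1)$, $\alpha=(t\lambda/x_j;\gamma)$ and
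$\beta=(tx_j/\lambda;\delta)$ gives
\begin{equation}\label{eq:ellK}
(\ell_\gamma K_\lambda)(x)=\frac{\Gamma(\gamma\delta,t^3\lambda^{\pm3})}{W(x)}
\prod_{j=1}^3\Gamma\Big(\frac{t\gamma x_j}{\lambda},\ t^2\lambda^2\gamma x_j,\
\frac{t\lambda\delta}{x_j},\ \frac{t^2\delta}{\lambda^2x_j}\Big).
\end{equation}
Let
\[
N(\zeta)=\frac{\Gamma(\gamma\delta)}{W(\zeta)}
\prod_{j=1}^3\Gamma\Big(\frac{t^2\gamma\zeta_j}{u^2},\frac{t^2\delta u^2}{\zeta_j}\Big).
\]
This is finite and nonzero, since every gamma function in it has an argument of absolute value
strictly between $|pq|$ and $1$. From \eqref{eq:LambdaK} and \eqref{eq:ellK} we get
\begin{equation}\label{eq:ellLambda}
(\ell_\gamma\Lambda)(\zeta)=N(\zeta)\,\Gamma(tu^{\pm3},t^3u^{\pm3})
\prod_{j=1}^3\Gamma\Big(t\gamma u\zeta_j,\frac{t\delta}{u\zeta_j}\Big).
\end{equation}

Now let $|y|=1$, $\eta^3=y$ and $\lambda=u\eta$. Insert \eqref{eq:ellK} into \eqref{eq:ZK}. The
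factor $W(x)$ cancels, and
\[
\big(\ell_\gamma Z_3(y;\cdot)\big)(\zeta)=\Gamma(\gamma\delta,t^3\lambda^{\pm3})
\int_{\T_3}\Phi(\alpha,\beta;x)\,d\mu_3(x),
\]
where, with $j=1,2,3$ indexing the first three entries,
\[
\alpha=\Big(\frac{tu}{\eta\zeta_j};\ \frac{t\gamma}{\lambda},\ t^2\lambda^2\gamma\Big),\qquad
\beta=\Big(\frac{t\eta\zeta_j}{u};\ t\lambda\delta,\ \frac{t^2\delta}{\lambda^2}\Big).
\]
Apply Proposition \ref{prop:Rains} with $(N,N')=(3,2)$, $\rho=t^3\gamma u^2/\eta$ and
$\sigma=t^3\delta\eta/u^2$. The new parameters are
\[
\rho/\alpha=\big(t^2\gamma u\zeta_j;\ t^2u^3,\ t/y\big),\qquad
\sigma/\beta=\Big(\frac{t^2\delta}{u\zeta_j};\ t^2u^{-3},\ ty\Big).
\]
Using $t^6\gamma\delta=pq$, the twenty-five factors of the prefactor simplify as follows, where
$1\le j,k\le3$:
\begin{gather*}
\prod_{j,k}\Gamma(\alpha_j\beta_k)=\frac1{W(\zeta)},\qquad
\Gamma(\alpha_4\beta_j,\alpha_j\beta_4)
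=\Gamma\Big(\frac{t^2\gamma\zeta_j}{u^2},\frac{t^2\delta u^2}{\zeta_j}\Big),\qquad
\Gamma(\alpha_5\beta_j,\alpha_j\beta_5)=1,\\
\Gamma(\alpha_4\beta_5,\alpha_5\beta_4)=\frac1{\Gamma(t^3\lambda^{\pm3})},\qquad
\Gamma(\alpha_4\beta_4,\alpha_5\beta_5)=\frac1{\Gamma(t^4,t^2)}.
\end{gather*}
Hence
\begin{equation}\label{eq:ellZ}
\big(\ell_\gamma Z_3(y;\cdot)\big)(\zeta)=\frac{N(\zeta)}{\Gamma(t^4)}\,h(y),
\end{equation}
where $h$ is the integral \eqref{eq:h} formed with
\[
g(w)=\Gamma(t^2u^{\pm3}w^{\pm1})
\prod_{j=1}^3\Gamma\Big(t^2\gamma u\zeta_jw^{\pm1},\frac{t^2\delta}{u\zeta_j}w^{\pm1}\Big).
\]
This $g$ is holomorphic for $|t|^2<|w|<|t|^{-2}$. The left side of \eqref{eq:ellZ} is holomorphic
for $|t|^3<|y|<|t|^{-3}$, so $h$ extends to that annulus. By Lemma \ref{lem:inv},
\[
(\ell_\gamma E_3)(\zeta)=N(\zeta)\,g(t).
\]
In $g(t)$ we have $\Gamma\big(t^3\gamma u\zeta_j,\,t^3\delta/(u\zeta_j)\big)=1$, and the remaining
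factors are exactly those in \eqref{eq:ellLambda}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:rep}.}
Let $q,t$ be positive with $q<t^2<1$ and $t$ transcendental over $\mathbb Q(q)$. Fix $u$ and put
$G=E_3-\Lambda$. This function is continuous for $\xi,\zeta\in\T_3$ and $|p|<t^2$, holomorphic in
$p$, and symmetric in $\xi$ and in $\zeta$. It satisfies \eqref{eq:weak} by Proposition
\ref{prop:qDE}. By Lemma \ref{lem:test}, $\ell_\gamma G=0$ for all small $p\ne0$. Lemma
\ref{lem:unique} gives $G=0$, and since $u$ is arbitrary, $E_3=\Lambda$ on $\T_6$.

For fixed $z\in\T_6$, both $E_3(z)$ and $\Lambda(z)$ are holomorphic in $(p,q,t)$ on the connected
domain \eqref{eq:range}. By continuity they agree for all positive $q,t$ with $q<t^2<1$ and all
$|p|<t^2$. Therefore they agree on the whole domain. This also completes the proofs of Theorems
\ref{thm:self} and \ref{thm:general}. \qed

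\medskip\noindent
{\bf Remark 3.} The case of four flavors gives a check. Let $A=a_1\cdots a_4$ and
$B=b_1\cdots b_4$, with $|a_j|,|b_j|<1$ and $t^6AB=pq$, and assume \eqref{eq:range}. In Proposition
\ref{prop:J} with $(m,n)=(3,1)$ we have $c=t^2A$ and $d=t^2B$. The function $J_1(y^{-1};c/a,d/b)$
is the integral \eqref{eq:h} with $g(w)=\prod_j\Gamma(cw^{\pm1}/a_j,dw^{\pm1}/b_j)$, and it extends
to $|t|^3<|y|<|t|^{-3}$ by \eqref{eq:J}. Theorem \ref{thm:rep} and Lemma \ref{lem:inv} give
\[
I_4(a,b)=\Gamma(t^4)\,M(a,b)\prod_{j=1}^4\Gamma(tA/a_j,\ t^3A/a_j,\ tB/b_j,\ t^3B/b_j).
\]
The factors match the confined spectrum $T,M_0,M_2,B_1,B_3,\overline B_1,\overline B_3$ of the
theory with four flavors, found in \cite{CSS} and recalled in \cite[\S3.2]{CSST}.

\end{document}
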